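\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bI}{\mathbf I}

\title{Independent Sets in Monotone Products of\\ Vertex-transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cU$ be an increasing family of subsets of $\{1,\dots,n\}$. The monotone product $\cU(G_1,\dots,G_n)$ has vertex set $V(G_1)\times\dots\times V(G_n)$, and $x,x'$ are adjacent in it when
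\[
\{j: x_jx'_j\notin E(G_j)\}\notin\cU .
\]
The direct product is one example. We extend Zhang's theorem on direct products of vertex-transitive graphs to all monotone products. The independence ratio is a function of the independence ratios of the factors, and we give a necessary and sufficient condition for all maximum independent sets to come from those of the factors. Consequences include a complete intersection theorem for the powers of any vertex-transitive graph, and an extension of the fractional Hedetniemi theorem to all monotone products of arbitrary graphs.

\medskip
\noindent\emph{Key words:} monotone product; direct product; independence number; primitivity; vertex-transitive
\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_n$ be finite simple graphs and $[n]=\{1,\dots,n\}$. For $x,x'\in\prod_j V(G_j)$, put
\[
Z(x,x')=\{j: x_jx'_j\notin E(G_j)\}.
\]
A \emph{rule} is a family $\cU\subseteq 2^{[n]}$ that is increasing (closed under taking supersets), with $[n]\in\cU$ and $\emptyset\notin\cU$. The \emph{monotone product} $G=\cU(G_1,\dots,G_n)$ is given by
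\[
V(G)=V(G_1)\times\dots\times V(G_n),\qquad E(G)=\{xx': Z(x,x')\notin\cU\}.
\]
For the threshold rule $\cU_t=\{Z:|Z|\ge t\}$, a set is independent when any two of its elements are non-adjacent in at least $t$ coordinates. Thus $\cU_1$ gives the direct product and $\cU_n$ gives the disjunctive product. Every monotone product of vertex-transitive graphs is vertex-transitive.

We are interested in the independence ratio $\rho(G)=\alpha(G)/|G|$. Suppose that the factors are \emph{non-empty}, that is, each has an edge, and let $p_j=\rho(G_j)$. Call $\cF\subseteq2^{[n]}$ \emph{$\cU$-intersecting} if $F\cap F'\in\cU$ for all $F,F'\in\cF$, equal or not. Define
\[
\mu(\cF)=\sum_{F\in\cF}\prod_{j\in F}p_j\prod_{j\notin F}(1-p_j),\qquad
M_\cU(p_1,\dots,p_n)=\max\{\mu(\cF):\cF\text{ is $\cU$-intersecting}\}.
\]
The families attaining the maximum are called \emph{extremal}; they are increasing. Let $\bI=(I_1,\dots,I_n)$, where $I_j$ is a maximum independent set of $G_j$, and put $\pi_\bI(x)=\{j:x_j\in I_j\}$. Since $Z(x,x')\supseteq\pi_\bI(x)\cap\pi_\bI(x')$, the set $\pi_\bI^{-1}(\cF)$ is independent for every extremal $\cF$. We call such sets \emph{standard}. They show that $\rho(G)\ge M_\cU(p_1,\dots,p_n)$, and they suggest two questions.

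\begin{problem}\label{P1}
Is $\rho(\cU(G_1,\dots,G_n))=M_\cU(p_1,\dots,p_n)$ for every rule and all non-empty vertex-transitive factors?
\end{problem}

\begin{problem}\label{P2}
For which rules and factors are all maximum independent sets standard?
\end{problem}

A product with the latter property will be called \emph{MIS-normal}. For the direct product of two vertex-transitive graphs, the extremal families are the stars $\{F:j\in F\}$ with $p_j$ largest. So MIS-normality has its usual meaning there, and Problem~\ref{P1} is a question of Tardif \cite{Tardif}, which Zhang answered.

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:Zhang}
If $G$ and $H$ are vertex-transitive and $\rho(G)\ge\rho(H)$, then $\rho(G\times H)=\rho(G)$. MIS-normality can fail only if the ratios are equal and a factor is IS-imprimitive (see below), or the ratios differ and $H$ is disconnected.
\end{theorem}

Zhang also decided the MIS-normality of direct products of more factors. Later Zhu \cite{Zhu} proved $\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}$ for arbitrary graphs, where $\chi_f$ is the fractional chromatic number. T\'oth \cite{Toth} then found the limit of $\rho(G^k)$ for the direct powers of any graph, answering a question of Alon and Lubetzky \cite{AL}. These results concern the rule $\cU_1$. Iterating them does not reach general rules: already the rule $\cU_2$ on three factors is not a composition of two-factor products.

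Other rules have been studied for complete factors, where shifting reduces the problem to set systems; see Frankl and F\"uredi \cite{FF}, and Chung, Graham, Frankl and Shearer \cite{CGFS}. For $n\ge t$ put
\[
f_r(t,p)=\sum_{k=t+r}^{t+2r}\binom{t+2r}{k}p^k(1-p)^{t+2r-k},\qquad
AK(n,t,p)=\max_{0\le r\le (n-t)/2}f_r(t,p).
\]

\begin{theorem}[Ahlswede and Khachatrian \cite{AK}; see also Frankl and Tokushige \cite{FT}]\label{thm:AK}
For $m\ge2$, the $\cU_t$-product of $n$ copies of $K_m$ has independence ratio $AK(n,t,1/m)$.
\end{theorem}

The corresponding problem for set systems is solved for every common bias. We need the following part of the solution.

\begin{theorem}[Filmus \cite{Filmus}]\label{thm:Filmus}
Let $n\ge t\ge2$ and $0<p\le\frac12$. Then $M_{\cU_t}(p,\dots,p)=AK(n,t,p)$. Every extremal family has the form $\cF_T=\{F:|F\cap T|\ge t+r\}$, where $T\subseteq[n]$ and $|T|=t+2r$.
\end{theorem}

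We settle Problems~\ref{P1} and~\ref{P2} for all rules and all non-empty vertex-transitive graphs. Some notation is needed for the statement.

For a set $A$ of vertices of a graph $H$, let $N_H(A)$ be the set of vertices with a neighbour in $A$, let $N_H[A]=A\cup N_H(A)$, and let $\bar N_H[A]=V(H)\setminus N_H[A]$. The subscript is dropped when no confusion can arise.

\begin{proposition}[Zhang \cite{Zhang0}]\label{prop:ratio}
If $J$ is an independent set of a vertex-transitive graph $H$, then $|J|\le\rho(H)|N[J]|$. If equality holds, then $J$ lies in a maximum independent set, and every maximum independent set has exactly $|J|$ vertices in $N[J]$.
\end{proposition}

As in \cite{Zhang0}, a non-empty independent set that gives equality and is not maximum is \emph{imprimitive}. The graph is \emph{IS-imprimitive} if it has such a set, and \emph{IS-primitive} otherwise. IS-primitive graphs are connected.

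Write $F+j=F\cup\{j\}$ and $F-j=F\setminus\{j\}$. Let $B=\{j:p_j=\frac12\}$, the set of indices of the bipartite factors. For an extremal family $\cF$ and $i\in[n]$, put
\[
\partial_i\cF=\{F\subseteq[n]-i: F\notin\cF,\ F+i\in\cF\}.
\]
We say that $i$ is \emph{relevant} to $\cF$ if $\partial_i\cF\neq\emptyset$. We make $\partial_i\cF$ a graph, possibly with loops, by joining $F$ and $F'$ when
\[
Z_i(F,F'):=(F\cap F')\cup\bigl(B\setminus(F\cup F'\cup\{i\})\bigr)\notin\cU .
\]
An index $j$ is \emph{tied} if there are distinct extremal families $\cF,\cF'$ such that $j$ lies in every member of $\cF\setminus\cF'$ and in no member of $\cF'\setminus\cF$. It is \emph{loose} if at least one of the following holds:
\begin{enumerate}
\item[(a)] there are distinct extremal families $\cF,\cF'$ with $(F\cap F')+j\in\cU$ for all $F\in\cF$, $F'\in\cF'$;
\item[(b)] there are an extremal family $\cF$ and an index $i\ne j$ relevant to it, with $((F\cap F')-i)+j\in\cU$ for all $F,F'\in\cF$.
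\end{enumerate}
All these notions depend only on $\cU$ and the numbers $p_1,\dots,p_n$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\cU$ be a rule, let $G_1,\dots,G_n$ be non-empty vertex-transitive graphs with $\rho(G_j)=p_j$, and let $G=\cU(G_1,\dots,G_n)$. Then
\[
\alpha(G)=M_\cU(p_1,\dots,p_n)\prod_{j=1}^n|G_j| .
\]
Moreover, $G$ is MIS-normal if and only if all of the following hold:
\begin{enumerate}
\item[\rm(i)] $\partial_i\cF$ is connected for every extremal $\cF$ and every $i$ relevant to $\cF$;
\item[\rm(ii)] $G_j$ is IS-primitive for every tied $j$;
\item[\rm(iii)] $G_j$ is connected for every loose $j$.
\end{enumerate}
\end{theorem}

So, whatever the rule, only three features of a factor matter: its ratio, its connectedness and its IS-primitivity. For $n=2$ and $\cU=\cU_1$, condition (i) always holds. Both indices are tied if $p_1=p_2$. If $p_1>p_2$, neither is tied and only the index $2$ is loose. This gives Theorem~\ref{thm:Zhang} for non-empty graphs.

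Section 2 contains the proof of Theorem~\ref{main}. In Section 3 we make it explicit for threshold rules with equal ratios, remove vertex-transitivity, and examine non-monotone products.

\section{Proof of Theorem \ref{main}}

Write $M=M_\cU(p_1,\dots,p_n)$ and $V_j=V(G_j)$. We use the following elementary facts. As $G_j$ is regular of positive degree, $p_j\le\frac12$, and for $j\in B$ the complement of a maximum independent set is independent. For $j\notin B$ no component of $G_j$ is bipartite, because the components are isomorphic. Each $G_j$ has at least two maximum independent sets. Each such set is dominating, so any two distinct ones are joined by an edge.

We replace the factors one at a time by graphs on two vertices. A \emph{weighted graph} is a finite graph, with loops allowed, together with a probability measure on its vertices. Monotone products of weighted graphs are defined as before and carry the product measure. All these measures are denoted by $\nu$. An independent set contains no vertex with a loop.

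Let $D_j$ be the weighted graph on $\{0,1\}$ with the edge $01$, a loop at $0$, and $\nu(1)=p_j$. This is the usual encoding of intersection problems (see, e.g., \cite{FGL}). The independent sets of $\cU(D_1,\dots,D_n)$ are exactly the $\cU$-intersecting families, and their measure is $\mu$.

Consider a product $\cU(H_1,\dots,H_n)$ of weighted graphs, and an index $i$ such that $H_i$ has no loops and
\begin{equation}\label{exp}
\nu(J)\le p_i\,\nu(N[J])\quad\text{for every independent set $J$ of $H_i$.}
\end{equation}
Write the vertices of the product as $(x,y)$, with $x\in\prod_{j\ne i}V(H_j)$ and $y\in V(H_i)$. For such shortened tuples, $Z(x,x')$ and $\pi_\bI(x)$ are subsets of $[n]-i$.

Let $S$ be an independent set. Its \emph{$i$-fibres} are the sets $S_x=\{y:(x,y)\in S\}$. Let $K$ be the graph on $X=\{x:S_x\ne\emptyset\}$ in which $x,x'$ are adjacent when $Z(x,x')\notin\cU$. Since $S$ is independent and $\cU$ is increasing,
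\begin{gather}
Z(x,x')+i\in\cU\quad\text{for all }x,x'\in X,\label{supp}\\
\text{no edge of $H_i$ joins $S_x$ to $S_{x'}$ if $xx'\in E(K)$.}\label{cross}
\end{gather}
For an independent set $A$ of $K$, define
\[
\widehat A=(A\times\{0,1\})\cup(\bar N_K[A]\times\{1\}).
\]
This set is independent in the product in which $D_i$ replaces $H_i$. Indeed, two of its points that lie over adjacent vertices of $K$ both have $i$th coordinate $1$, so \eqref{supp} applies. Also
\begin{equation}\label{hat}
\nu(\widehat A)=\nu(A)+p_i\,\nu(\bar N_K[A])=(1-p_i)\nu(A)+p_i\nu(X)-p_i\nu(N_K(A)).
\end{equation}
We split the fibres as in Zhang \cite{Zhang}, who credits the decomposition to Borg, and in Zhu \cite{Zhu}:
\[
J_x=S_x\setminus N(S_x),\qquad A_y=\{x\in X:y\in S_x\cap N(S_x)\}.
\]
The next lemma applies their counting argument to the auxiliary graph $K$, on which no symmetry or expansion is assumed.

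\begin{lemma}\label{lem:red}
Each $A_y$ is independent in $K$, and so is $A_y\cup A_{y'}$ when $yy'\in E(H_i)$. Furthermore,
\begin{equation}\label{avg}
\nu(S)\le\sum_{y\in V(H_i)}\nu(y)\,\nu(\widehat{A_y}).
\end{equation}
If all vertices have positive weight and equality holds, then for all $x\in X$ and $y\in V(H_i)$,
\begin{equation}\label{eq}
\nu(J_x)=p_i\,\nu(N[J_x]),\qquad\text{and}\qquad y\in N[J_x]\iff x\in\bar N_K[A_y].
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in A_y$. If $x'\in A_y$, or if $x'\in A_{y'}$ with $yy'\in E(H_i)$, then $y\in S_x$ has a neighbour in $S_{x'}$. By \eqref{cross}, $x$ and $x'$ are non-adjacent. This proves the first assertion.

We claim that $x\in N_K[A_y]$ implies $y\notin N[J_x]$. If $x\in A_y$, then $y\in S_x\setminus J_x$, and no vertex of $J_x$ has a neighbour in $S_x$. If $x$ is adjacent to some $x'\in A_y$, then $S_{x'}$ contains both $y$ and a neighbour of $y$, so $y\notin N[S_x]$ by \eqref{cross}. The claim follows.

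Each $J_x$ is independent, and $S_x$ is the disjoint union of $J_x$ and $\{y:x\in A_y\}$. By \eqref{exp} and the claim,
\begin{align*}
\nu(S)&=\sum_y\nu(y)\nu(A_y)+\sum_{x\in X}\nu(x)\nu(J_x)\\
&\le\sum_y\nu(y)\nu(A_y)+p_i\sum_{x\in X}\nu(x)\nu(N[J_x])\\
&\le\sum_y\nu(y)\bigl(\nu(A_y)+p_i\,\nu(\bar N_K[A_y])\bigr).
\end{align*}
This is \eqref{avg}. Equality in the two estimates gives \eqref{eq}.
\end{proof}

Applying the lemma to each coordinate in turn yields the following bound.

\begin{corollary}\label{cor:bound}
Suppose that each $H_i$ is either $D_i$ or a loopless weighted graph satisfying \eqref{exp}. Then every independent set of $\cU(H_1,\dots,H_n)$ has measure at most $M_\cU(p_1,\dots,p_n)$.
\end{corollary}

From now on $G_i$ carries the uniform measure, which satisfies \eqref{exp} by Proposition~\ref{prop:ratio}. Standard sets have measure $M$, so the formula for $\alpha(G)$ is proved. We turn to MIS-normality.

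\begin{lemma}\label{lem:nec}
If one of {\rm(i)--(iii)} fails, then $G$ is not MIS-normal.
\end{lemma}

\begin{proof}
Every $i$-fibre of a standard set $\pi_\bI^{-1}(\cF)$ is $\emptyset$, $I_i$ or $V_i$. In each case we construct an independent set of measure $M$ whose fibres in some direction are not of this form.

\emph{Case 1: (i) fails.} Split $\partial_i\cF$ into non-empty parts $\cP,\cP'$ with no edge between them. Choose $\bI,\bI'$ that differ exactly in the $i$th entry. In $\pi_\bI^{-1}(\cF)$, replace the $i$-fibre $I_i$ by $I'_i$ over every $x$ with $\pi_\bI(x)\in\cP'$. The measure does not change. Two points of the new set lie together in $\pi_\bI^{-1}(\cF)$ or in $\pi_{\bI'}^{-1}(\cF)$, unless they lie over $x,x'$ with $F=\pi_\bI(x)\in\cP$ and $F'=\pi_\bI(x')\in\cP'$. In that event $Z(x,x')\supseteq Z_i(F,F')\in\cU$. So the new set is independent, and both $I_i$ and $I'_i$ occur as its $i$-fibres.

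\emph{Case 2: (ii) or (iii) fails at $j$.} We extend a construction from \cite[Section 3]{Zhang}. If (ii) fails, let $J$ be an imprimitive set of $G_j$. If (iii) fails, let $J$ be a maximum independent set of one component, which is also imprimitive. Put $C=N[J]$ and $C'=\bar N[J]$. These sets are non-empty, and by Proposition~\ref{prop:ratio} every maximum independent set has density $p_j$ in each of them.

Choose $\bI$ with $J\subseteq I_j$. If $j$ is being used as a tied index, or is loose by (a), take $\cF,\cF'$ from the definition and put $\bI'=\bI$. If $j$ is loose by (b), take $\cF,i$ from the definition, put $\cF'=\cF$, and let $\bI'$ differ from $\bI$ exactly in the $i$th entry. The set
\[
S=\{x\in\pi_\bI^{-1}(\cF):x_j\in C\}\cup\{x'\in\pi_{\bI'}^{-1}(\cF'):x'_j\in C'\}
\]
has measure $M$. To check independence, take $x$ in the first part and $x'$ in the second, and put $F=\pi_\bI(x)$, $F'=\pi_{\bI'}(x')$.

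If (iii) fails, then $j\in Z(x,x')$, and the definition of looseness gives $Z(x,x')\in\cU$. Suppose that (ii) fails. If $j\notin F$, then $F\in\cF'$, so $Z(x,x')\supseteq F\cap F'\in\cU$. If $j\in F$, then $x_j\in I_j\cap C=J$, so $j\in Z(x,x')$. The set $F'+j$ belongs to $\cF'$ and contains $j$, so it belongs to $\cF$. Hence $Z(x,x')\supseteq F\cap(F'+j)\in\cU$.

Finally, if $\cF\ne\cF'$, then some $j$-fibre of $S$ has different densities in $C$ and $C'$. Such a fibre is not $\emptyset$, $V_j$ or a maximum independent set. If $\cF=\cF'$, then both $I_i$ and $I'_i$ occur as $i$-fibres, since $i$ is relevant and each of $C,C'$ meets both $I_j$ and its complement. So $S$ is not standard.
\end{proof}

For the converse we lift the connectedness in (i) to the graphs. For complete factors and threshold rules, a connectivity argument of this kind is used to undo shifting by Pach and Tardos \cite[Lemma 10]{PT}.

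\begin{lemma}\label{lem:conn}
Assume {\rm(i)--(iii)}. Let $\cF$ be extremal, let $i$ be relevant to $\cF$, fix $\bI$, and write $\pi=\pi_\bI$. Then the graph on
\[
R=\Bigl\{x\in\prod_{k\ne i}V_k:\pi(x)\in\partial_i\cF\Bigr\},
\]
in which $x,x'$ are adjacent when $Z(x,x')\notin\cU$, is connected.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(*)$] Let $E,E'\subseteq[n]-i$ satisfy $E+i,E'+i\in\cF$ and $E\cap E'\notin\cU$. Then $E,E'\in\partial_i\cF$. Also, $F=E\cup(B\setminus(E'+i))$ is a neighbour of $E'$ in $\partial_i\cF$, and $Z_i(F,E')=E\cap E'$.
\end{enumerate}
Indeed, $E\in\cF$ would give $E\cap E'=E\cap(E'+i)\in\cU$. The same argument applies to $E'$, and to $F$ because $F\supseteq E$ and $F\cap E'=E\cap E'$. The last assertion holds because $B\subseteq F\cup E'\cup\{i\}$.

Let $G_k^*$ be the spanning subgraph of $G_k$ formed by the edges between $I_k$ and $V_k\setminus I_k$. It has no isolated vertices. Take an edge $FF'$ of $\partial_i\cF$ and a set $Z\notin\cU$ with $Z_i(F,F')\subseteq Z\subseteq[n]-i$. Each $k\notin Z+i$ lies either in $F\triangle F'$ or outside $F\cup F'\cup B$. Put $\Gamma_k=G_k^*$ in the first case and $\Gamma_k=G_k$ in the second. Call $x\in\pi^{-1}(F)$ and $x'\in\pi^{-1}(F')$ \emph{linked} if $x_k$ and $x'_k$ lie in the same component of $\Gamma_k$ for every $k\notin Z+i$.

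Linked points lie in the same component of $R$. To see this, note that $\Gamma_k$ contains a walk of odd length from $x_k$ to $x'_k$. In the first case these vertices are on opposite sides of $G_k^*$, and in the second case their component is not bipartite. Pad these walks to a common odd length $\ell$, and let each coordinate $k\in Z$ alternate between $x_k$ and $x'_k$. We get a sequence $x=x^0,\dots,x^\ell=x'$ with
\[
\pi(x^s)\cap\pi(x^{s+1})\subseteq Z(x^s,x^{s+1})\subseteq Z\notin\cU .
\]
Moreover $\pi(x^s)$ contains $F$ for even $s$ and $F'$ for odd $s$. By $(*)$ all $x^s$ lie in $R$, so they form a walk in $R$.

Every $x\in\pi^{-1}(F)$ is linked to some $x'\in\pi^{-1}(F')$, and $x'_k$ can be chosen as a function of $x_k$ alone. For $k\in Z$ take a fixed vertex of $I_k$ or of its complement, as required. For the other $k$ take a neighbour of $x_k$ in $G_k^*$ in the first case, and $x_k$ itself in the second.

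For $j\ne i$, call $F\in\partial_i\cF$ \emph{$j$-good} if any two points of $\pi^{-1}(F)$ that differ only in coordinate $j$ lie in the same component of $R$. By the previous paragraph, a neighbour of a $j$-good vertex is $j$-good. Suppose that for each $j\ne i$ some vertex is $j$-good. Then by (i) all vertices are $j$-good for all $j$, so each product set $\pi^{-1}(F)$ lies in one component of $R$. Adjacent vertices of $\partial_i\cF$ give the same component, and (i) finishes the proof.

It therefore suffices to find, for each $j\ne i$, an edge $FF'$ and a set $Z$ as above such that $j\in Z$ or $\Gamma_j$ is connected. Being linked then puts no condition on coordinate $j$, so $F$ is $j$-good.

\emph{Case 1: $G_j$ is disconnected.} By (iii), $j$ is not loose. Hence there are $E,E'\subseteq[n]-i$ with $E+i,E'+i\in\cF$ and $Z:=(E\cap E')+j\notin\cU$. Use this $Z$ and the edge supplied by $(*)$.

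\emph{Case 2: $G_j$ is connected, and $j\notin F\triangle F'$ for some edge $FF'$.} Take $Z=Z_i(F,F')$. Then $j\in Z$ or $\Gamma_j=G_j$.

\emph{Case 3: $G_j$ is connected, and $j\in F\triangle F'$ for every edge $FF'$.} There is at least one edge. Indeed, if $E\in\partial_i\cF$, then $\cF\cup\{E\}$ is not $\cU$-intersecting. As $E=E\cap(E+i)$, some $E''\in\cF$ has $E\cap E''\notin\cU$, and $(*)$ applies to $E$ and $E''-i$. So it is enough to show that $G_j^*$ is connected. If $j\in B$, then $G_j^*=G_j$ and we are done.

Let $j\notin B$. Let $\cP_1$ consist of the members of $\partial_i\cF$ containing $j$, and $\cP_0$ of the others. Both families are $\cU$-intersecting, since otherwise $(*)$ would give an edge as in Case~2. For $a=0,1$ put
\[
\cF_a=(\cF\cup\cP_a)\setminus\{F+i:F\in\cP_{1-a}\}.
\]
If $F\in\cP_a$, $E\in\cF$ and $F\cap E\notin\cU$, then $E-i\in\partial_i\cF$ by $(*)$. It follows that $i\in E$ and $E-i\in\cP_{1-a}$, so $E\notin\cF_a$. Thus $\cF_a$ is $\cU$-intersecting. Since $p_i\le\frac12$,
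\[
\mu(\cF_0)+\mu(\cF_1)=2M+\sum_{F\in\partial_i\cF}\bigl(\mu(\{F\})-\mu(\{F+i\})\bigr)\ge2M .
\]
So $\cF_0$ and $\cF_1$ are distinct extremal families. As $\cF_a\setminus\cF_{1-a}=\{F,F+i:F\in\cP_a\}$, the index $j$ is tied. By (ii), $G_j$ is IS-primitive.

The components of $G_j^*$ have vertex sets $N_{G_j}[J_1],\dots,N_{G_j}[J_m]$, where $J_1,\dots,J_m$ partition $I_j$. The inequalities $|J_s|\le p_j|N_{G_j}[J_s]|$ add up to an equality, so each is an equality. IS-primitivity forces $m=1$.
\end{proof}

\begin{lemma}\label{lem:suff}
If {\rm(i)--(iii)} hold, then $G$ is MIS-normal.
\end{lemma}

\begin{proof}
Let $\Pi_i=\cU(G_1,\dots,G_i,D_{i+1},\dots,D_n)$. Define standard sets in $\Pi_i$ as before, with $I_j=\{1\}$ in each $D_j$. We prove by induction on $i$ that every independent set of measure $M$ in $\Pi_i$ is standard. This is the definition of an extremal family when $i=0$, and it is the lemma when $i=n$.

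Let $i\ge1$, and let $S$ be independent in $\Pi_i$ with $\nu(S)=M$. Form $X$, $K$, $J_x$ and $A_y$ in direction $i$. By Corollary~\ref{cor:bound} and \eqref{avg}, each $\widehat{A_y}$ has measure $M$. So \eqref{eq} holds, and each $\widehat{A_y}$ is standard in $\Pi_{i-1}$. These standard sets may involve different families and different choices of $\bI$. We compare them by means of the following fact.
\begin{enumerate}
\item[$(**)$] Let $\bI,\bI'$ be two choices for $\Pi_{i-1}$, and let $L=\{j:I_j\ne I'_j\}$. For any $E,E'\subseteq[n]-i$ there are tuples $x,x'$, indexed by $[n]-i$, with $\pi_\bI(x)\supseteq E$, $\pi_{\bI'}(x')\supseteq E'$ and $Z(x,x')=(E\cap E')\setminus L$.
\end{enumerate}
For $j\in L$, take an edge from $I_j$ to $I'_j$. For $j\in(E\cap E')\setminus L$, take $x_j=x'_j\in I_j$. For any other $j$, take an edge with an end in $I_j$, and give that end to $x$ if $j\in E$ and to $x'$ otherwise. This proves $(**)$.

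We now show that $A_y$ does not depend on $y$.

\emph{Case 1: $G_i$ is disconnected.} Let $y,y'\in V_i$, and write $\widehat{A_y}=\pi_\bI^{-1}(\cF)$ and $\widehat{A_{y'}}=\pi_{\bI'}^{-1}(\cF')$. For $F\in\cF$ and $F'\in\cF'$, apply $(**)$ to $F-i$ and $F'-i$. The resulting tuples lie in $X$, so \eqref{supp} gives
\[
((F\cap F')\setminus L)+i\in\cU .
\]
By (iii), $i$ is not loose. The failure of (a) gives $\cF=\cF'$. Since $i\notin L$, the failure of (b) then shows that no index in $L$ is relevant to $\cF$. Hence $\widehat{A_y}=\widehat{A_{y'}}$, and so $A_y=A_{y'}$.

\emph{Case 2: $G_i$ is IS-primitive.} By \eqref{eq}, each $J_x$ is empty or maximum, and $\bar N_K[A_y]=\{x:J_x\ne\emptyset\}$ for every $y$. So $N_K[A_y]$ does not depend on $y$. If $yy'$ is an edge, then $A_y\cup A_{y'}$ is independent, which forces $A_y=A_{y'}$. This suffices because $G_i$ is connected.

\emph{Case 3: $G_i$ is connected and IS-imprimitive.} Suppose that $A_y\ne A_{y'}$ for some edge $yy'$. The sets $A^-=A_y\cap A_{y'}$ and $A^+=A_y\cup A_{y'}$ are independent in $K$, and
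\[
\nu(N_K(A^-))+\nu(N_K(A^+))\le\nu(N_K(A_y))+\nu(N_K(A_{y'})).
\]
By \eqref{hat}, $\nu(\widehat{A^-})+\nu(\widehat{A^+})\ge2M$. So both sets have measure $M$ and are standard, with extremal families $\cF^-$ and $\cF^+$, say. The members of $\cF^\pm$ avoiding $i$ have total measure $(1-p_i)\nu(A^\pm)$. Since $\nu(A^-)<\nu(A^+)$, we have $\cF^-\ne\cF^+$.

Let $F\in\cF^-$ and $F'\in\cF^+$. If both contain $i$, then $F\cap F'\in\cU$ by $(**)$ and \eqref{supp}. If neither contains $i$, then $(**)$ gives $x\in A^-$ and $x'\in A^+$ with $Z(x,x')\subseteq F\cap F'$. These are non-adjacent in $K$, so again $F\cap F'\in\cU$. Consequently the families
\begin{align*}
\cG&=(\cF^-\cap\cF^+)\cup\{F\in\cF^-\triangle\cF^+:i\in F\},\\
\cG'&=(\cF^-\cap\cF^+)\cup\{F\in\cF^-\triangle\cF^+:i\notin F\}
\end{align*}
are $\cU$-intersecting. They are distinct and their measures add up to $2M$, so both are extremal. They show that $i$ is tied, contrary to (ii).

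Thus in all cases $A_y=A$ for a fixed set $A$. Write $\widehat A=\pi_\bI^{-1}(\cF)$ and $R=\bar N_K[A]$. Then $A=\{x:\pi_\bI(x)\in\cF\}$ and $R=\{x:\pi_\bI(x)\in\partial_i\cF\}$. We have $S_x=V_i$ for $x\in A$, and $S_x=J_x$ for $x\in X\setminus A$. By \eqref{eq}, $S_x$ is a maximum independent set of $G_i$ for $x\in R$, and is empty for $x\notin A\cup R$. If $R=\emptyset$, then $S$ is standard.

Suppose that $R\ne\emptyset$. For $j>i$, the indicator function of a maximum independent set is a surjective homomorphism $G_j\to D_j$. Applying these maps can only shrink the sets $Z(x,x')$. They therefore give a vertex-surjective homomorphism from a graph as in Lemma~\ref{lem:conn} to $K[R]$, and so $K[R]$ is connected. By \eqref{cross}, the maximum independent sets $S_x$ and $S_{x'}$ coincide whenever $x,x'\in R$ are adjacent. Hence all fibres over $R$ are equal, and $S$ is standard.
\end{proof}

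Corollary~\ref{cor:bound} and Lemmas~\ref{lem:nec} and~\ref{lem:suff} together prove Theorem~\ref{main}.

\section{Concluding Remarks}

We have no closed form for $M_\cU$ for a general rule. However, by Theorem~\ref{main}, any evaluation of $M_\cU$ applies at once to all vertex-transitive graphs with the given ratios. For threshold rules this extends Theorem~\ref{thm:AK} from complete graphs to all non-empty vertex-transitive graphs.

\begin{theorem}\label{thm:threshold}
Let $n\ge t\ge2$, and let $G_1,\dots,G_n$ be non-empty vertex-transitive graphs with the same independence ratio $p$. Then
\[
\rho(\cU_t(G_1,\dots,G_n))=AK(n,t,p).
\]
The product is MIS-normal if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(1)] every $G_j$ is IS-primitive;
\item[\rm(2)] $n-t$ is even and $p>\dfrac{n-t}{2(n-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula follows from Theorems~\ref{thm:Filmus} and~\ref{main}. Conditioning on the first $t+2r$ coordinates gives
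\[
f_{r+1}(t,p)-f_r(t,p)=p^{t+r}(1-p)^{r+1}\left(\binom{t+2r}{r+1}p-\binom{t+2r}{r}(1-p)\right),
\]
which has the sign of $p-\frac{r+1}{t+2r+1}$. The fraction increases with $r$ and is less than $\frac12$. So (2) says exactly that $\cF_{[n]}$ is the only extremal family. Also, if $p=\frac12$, every extremal $\cF_T$ has $|T|\ge n-1$.

We check (i). Let $\cF_T$ be extremal, with $|T|=t+2r$ and $i\in T$. The members of $\partial_i\cF_T$ are the sets $((T-i)\setminus C)\cup E$, where $C$ is an $r$-subset of $T-i$ and $E\subseteq[n]\setminus T$. Two of them are adjacent if $C\cap C'=\emptyset$, $E\cap E'=\emptyset$ and, when $p=\frac12$, also $E\cup E'=[n]\setminus T$. The condition on $C,C'$ defines a Kneser graph, which is connected and non-bipartite since $|T-i|\ge2r+1$; for $r=0$ it is a single loop. The condition on $E,E'$ defines a connected graph with an edge or a loop. The direct product of these two graphs is connected, so (i) holds.

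Suppose that (2) holds. As the extremal family is unique, no index is tied or satisfies (a). For $i\ne j$ there are $F,F'\in\cF_{[n]}$ with $|F\cap F'|=t$ and $i,j\in F\cap F'$, so (b) fails too. Hence the product is MIS-normal.

Suppose that (2) fails. By symmetry, for each $j$ there is an extremal $\cF_T$ with $j\in T\ne[n]$. For $k\notin T$, the families $\cF_T$ and $\cF_{(T-j)+k}$ show that $j$ is tied. So (ii) is equivalent to (1), and (1) implies (iii).
\end{proof}

For direct products of IS-primitive graphs, only bipartite factors can spoil MIS-normality \cite{Zhang}. For general rules, condition (i) can fail even when every factor is a triangle.

\begin{example}
Let $[15]=\{1\}\cup P\cup Q$ with $|P|=|Q|=7$. Let $\Delta$ consist of all sets of size at most $2$ and the triples $\{1,a,b\}$ with $a\in P$, $b\in Q$. Let $\cU$ consist of the complements of members of $\Delta$, and let every $G_j$ be $K_3$.

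Under complementation, an extremal family becomes a decreasing family $\cG$ with all pairwise unions in $\Delta$ that maximizes the weight $\sum_{C\in\cG}2^{|C|}$. The sets of size at most $1$ have total weight $31$. If $\cG$ contains a pair avoiding $1$, or two pairs containing $1$, then all its members lie in one member of $\Delta$, and its weight is at most $27$. If its only pair is $\{1,a\}$, it has at most nine singletons and weight at most $23$. So $\cF=\{F:|F|\ge14\}$ is extremal. The graph $\partial_1\cF$ consists of two disjoint copies of $K_7$, and the product is not MIS-normal.
\end{example}

Corollary~\ref{cor:bound} uses no symmetry, and it leads to results for arbitrary graphs. Let $a(H)$ be the maximum of $|J|/|N[J]|$ over the non-empty independent sets $J$ of $H$. For the direct product of two graphs, part (1) below is Zhu's theorem \cite{Zhu}, and part (2) is due to T\'oth \cite{Toth}.

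\begin{theorem}\label{thm:general}
Let $\cU$ be a rule, let $G_1,\dots,G_n$ be any non-empty graphs, and let $G=\cU(G_1,\dots,G_n)$.
\begin{enumerate}
\item[\rm(1)] We have $1/\chi_f(G)=M_\cU\bigl(1/\chi_f(G_1),\dots,1/\chi_f(G_n)\bigr)$.
\item[\rm(2)] If $a(G_j)\le\frac12$ for all $j$, then $a(G)\le M_\cU\bigl(a(G_1),\dots,a(G_n)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $p_j=1/\chi_f(G_j)$ and $M=M_\cU(p_1,\dots,p_n)$. An optimal fractional colouring gives a random independent set $I_j$ of $G_j$ that contains each vertex with probability exactly $p_j$. Choose these sets independently, define $\pi_\bI$ from them, and let $\cF$ be extremal. The independent set $\pi_\bI^{-1}(\cF)$ contains each vertex of $G$ with probability $M$. Hence $\chi_f(G)\le1/M$.

By linear programming duality, $G_j$ has a probability measure $\nu$ under which every independent set has measure at most $p_j$. As in \cite{Zhu}, for an independent set $J$ we take the expected measure of the independent set $J\cup(I_j\setminus N[J])$. This gives $\nu(J)+p_j(1-\nu(N[J]))\le p_j$, which is \eqref{exp}. By Corollary~\ref{cor:bound}, all independent sets of $G$ have product measure at most $M$. Hence $\chi_f(G)\ge1/M$.

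(2) Put $p_j=a(G_j)$, so that the uniform measure on $G_j$ satisfies \eqref{exp}. Since $p_j\in(0,\frac12]$ is rational, there is a Kneser graph $G'_j$ with $\rho(G'_j)=p_j$. Let $G'=\cU(G'_1,\dots,G'_n)$. The direct powers $G^k$ and $(G')^k$ are monotone products of $kn$ graphs under the same rule, which consists of the subsets of $[k]\times[n]$ having a row in $\cU$. By Corollary~\ref{cor:bound} and Theorems~\ref{main} and~\ref{thm:Zhang},
\[
\rho(G^k)\le\rho((G')^k)=\rho(G')=M_\cU(p_1,\dots,p_n).
\]
Brown, Nowakowski and Rall \cite{BNR} proved that $a(G)\le\lim_k\rho(G^k)$ for every graph $G$, and (2) follows.
\end{proof}

Finally, the product $\cW(G_1,\dots,G_n)$ makes sense for every family $\cW\ne2^{[n]}$ containing $[n]$, increasing or not. The next proposition shows that this yields no further formulas. Whenever the ratio of such a product of vertex-transitive graphs is a function of the ratios of the factors, that function is one of those in Theorem~\ref{main}.

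\begin{proposition}
Let $\cU$ be the largest increasing subfamily of $\cW$, and let $p_1,\dots,p_n\in(0,\frac12]$ be rational. The infimum of $\rho(\cW(G_1,\dots,G_n))$ over all vertex-transitive graphs with $\rho(G_j)=p_j$ equals $M_\cU(p_1,\dots,p_n)$.
\end{proposition}

\begin{proof}
The $\cW$-product is a spanning subgraph of $G=\cU(G_1,\dots,G_n)$, which gives the lower bound. Now fix the factors and replace each by $m\ge2$ disjoint copies of itself. This preserves the ratios and vertex-transitivity. Write the vertices of the new $\cW$-product as $(c,x)$, with $c\in\mathbb Z_m^n$ and $x\in V(G)$. For an independent set $S$, put $S_c=\{x:(c,x)\in S\}$.

Let $xx'\in E(G)$. There is a set $Z\notin\cW$ containing $Z(x,x')$, and $(c,x)$ is adjacent to $(c+k\mathbf 1_Z,x')$ for every non-zero $k\in\mathbb Z_m$. So at most a fraction $1/m$ of the sets $S_c$ contain both $x$ and $x'$. Therefore all but a fraction at most $|E(G)|/m$ of them are independent in $G$. By Theorem~\ref{main}, $S$ has density at most $M_\cU(p_1,\dots,p_n)+|E(G)|/m$. Let $m\to\infty$.
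\end{proof}

For instance, let $\cW=\{\emptyset,\{1,2\}\}$ and $p_1=p_2=\frac12$. The infimum is $\frac14$, whereas $\cW(K_2,K_2)=C_4$ has ratio $\frac12$. So without monotonicity the ratios of the factors need not determine the ratio of the product.

\end{document}
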